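# Covering regular sets by a sticky walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Kileel bounded the covering number of any set whose generic affine sections have boundedly many path components. We give a half-page proof of their theorem, with a better constant. It rests on one observation: a walk that sticks to every hyperplane it touches crosses none. By letting the walk stick only to some hyperplanes, we also obtain the bound $K(1+4\pi R/\varepsilon)^n$ for a $(K,n)$ regular set in a ball of radius $R$. This bound is independent of the ambient dimension and optimal up to an absolute constant in the base. It disproves a conjecture of Zhang and Kileel.

## 1. Background and results

For $V\subseteq\mathbb R^N$, let $\mathcal N(V,\varepsilon)$ be the least size of a set $S\subseteq V$ such that every point of $V$ is within Euclidean distance $\varepsilon$ of a point of $S$. Planes are affine. "Almost every plane" refers to the measure on planes of a given codimension that is invariant under rigid motions.

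Following [ZK], call $V$ **$(K,n)$ regular** if, for each $j\ge0$ and almost every plane $L$ of codimension $j$:

- $V\cap L$ has at most $K$ path components when $j\le n$;
- $V\cap L$ is empty when $j>n$.

The case $j=0$ says that $V$ itself has at most $K$ path components. The set $V$ need not be closed or measurable. Real varieties, polynomial images and semialgebraic sets are all regular.

### Previous results

The best bound I know for this class is the main theorem of Zhang and Kileel [ZK, Theorem 2.6]. If $V\subseteq\mathbb R^N$ is $(K,n)$ regular and lies in a cube of side $2t$, in any position, then

$$
\mathcal N(V,\varepsilon)\le 2K\left(\frac{2t\,n\,N^{3/2}}{\varepsilon}\right)^{n}
\qquad\text{for }0<\varepsilon\le\operatorname{diam}V. \tag{1}
$$

Here $0^0=1$. They conjectured that the dependence on $N$ cannot be removed: some $(K,n)$ regular subset of the unit ball should have covering number $\Omega(N^n)$ [ZK, Conjecture 2.8].

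Bounding entropy by the components of sections goes back to Vitushkin and Ivanov; see Yomdin and Comte [YC]. The proof of (1) in [ZK] is an induction on slices. Wongkew [Wo] and Forbes and Shpilka [FS, Theorem 4.20] used such inductions for varieties. The shortest related argument I know is the cube count of Friedland and Yomdin [FY, Theorem 1]. It assumes bounds on *every* section of the *boundary* of the set, so it does not give (1) as it stands.

### What is new

The main contribution is the proof in Section 2. It establishes (1) for all values of the parameters, and saves a factor $n^n$.

**Theorem 1.** *Let $V\subseteq\mathbb R^N$ be $(K,n)$ regular and lie in a cube of side $2t$. For $0<\varepsilon\le\operatorname{diam}V$,*

$$
\mathcal N(V,\varepsilon)\le 2K\left(\frac{2tN^{3/2}}{\varepsilon}\right)^{n}.
$$

A variant of the same walk removes $N$ altogether. This second result is not needed for Theorem 1.

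**Theorem 2.** *Let $V\subseteq\mathbb R^N$ be $(K,n)$ regular and lie in a ball of radius $R>0$. For every $\varepsilon>0$,*

$$
\mathcal N(V,\varepsilon)\le K\left(1+\frac{4\pi R}{\varepsilon}\right)^{n}.
$$

Neither proof uses any result of [ZK] or any earlier entropy bound.

## 2. Proof of Theorem 1

A finite set $\mathcal H$ of hyperplanes is in *general position* if any $j$ of them meet in a plane of codimension $j$ or not at all. For $I\subseteq\mathcal H$, let $V_I$ be the set of points of $V$ that lie on every hyperplane of $I$. In particular $V_\varnothing=V$.

**Lemma 3.** *Let $V$ be $(K,n)$ regular and let $\mathcal H$ be in general position. For Haar-almost every rigid motion $g$, the following holds once $V$ is replaced by $gV$:*

> **(G)** *Each $V_I$ has at most $K$ path components, and $V_I$ is empty if $|I|>n$.*

*Proof.* Fix a codimension, and let $E$ be a Borel null set containing the exceptional planes for $V$. The exceptional planes for $gV$ lie in $gE$, which is null for every $g$. By Fubini's theorem, some plane $L$ satisfies $L\notin gE$ for almost every $g$. Motions act transitively on planes and Haar measure is invariant, so the same holds for every $L$. Apply this to the finitely many planes that are intersections of members of $\mathcal H$. ∎

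*Proof of Theorem 1.* Put $\delta=\varepsilon/\sqrt N$ and $m=\lfloor 2t/\delta\rfloor$. Then $m\ge1$, because $\varepsilon\le\operatorname{diam}V\le2t\sqrt N$. Let $\mathcal H$ consist of the $Nm$ hyperplanes

$$
\{z: z_i=j\delta\},\qquad 1\le i\le N,\quad 1\le j\le m .
$$

They are in general position. Since $(m+1)\delta>2t$, a nonempty open set of motions carries $V$ into $[0,(m+1)\delta]^N$. By Lemma 3, we may assume that $V$ lies in this cube and satisfies (G).

**The net.** Form $S$ by choosing one point in each path component of each $V_I$. Every nonempty $I$ with $|I|\le n$ is the set of entries of an $n$-tuple from $\mathcal H$. So (G) gives

$$
|S|\le K\bigl(1+(Nm)^n\bigr)\le 2K\bigl(2tN^{3/2}/\varepsilon\bigr)^n .
$$

**The walk.** Start at any $x\in V$. Let $I$ be the set of hyperplanes of $\mathcal H$ through the current point, and follow a path in $V_I$ that ends in $S$. If the path touches a hyperplane of $\mathcal H\setminus I$, stop at the first such moment and repeat from there. Each repetition enlarges $I$, so the walk ends at some $y\in S$.

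The walk never leaves a hyperplane of $\mathcal H$ that it has touched. By the intermediate value theorem, no hyperplane of $\mathcal H$ has $x$ and $y$ strictly on opposite sides. Hence $|x_i-y_i|\le\delta$ for every $i$, and $\|x-y\|\le\delta\sqrt N=\varepsilon$. ∎

## 3. Comparison with earlier arguments

**Zhang–Kileel.** Their proof has four components that are absent here.

1. It shows that almost every slice of a regular set is regular, using the coarea formula on Stiefel manifolds (Lemmas 2.2 and A.1). We apply regularity only to $V$ itself.
2. It classifies $(K,0)$ regular sets for the base case (Lemma 2.3). We have no base case and no special cases.
3. It builds and perturbs a new grid in every slice, and tracks the growth of the enclosing cubes (Lemma 2.11). We use one set of hyperplanes and move $V$ once.
4. It sorts components into two types and runs recursions for the number of balls and for their radius. We define the net in one line. No error accumulates, which is why the factor $n^n$ disappears.

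**Friedland–Yomdin.** They divide grid cubes into interior cubes and boundary cubes, and count the first kind by volume. For each cube of the second kind, they take a face of least dimension that meets the boundary. They show that this face contains a whole component of a section, and then count cubes one face dimension at a time.

The walk has the same source as their choice of a face: pass to a smaller flat whenever possible. That principle is classical in the study of sign patterns (see Warren [Wa] and [BPR, Chapter 13]), and I do not claim it as new. Their argument could be adapted to regular sets with the help of Lemma 3.

The further simplification is that we never count cubes. We need no boundary, volume term, faces or case distinction, and we do not confine any component to a cell. We also avoid the factor $2^j$ that arises in a cube count because a face of codimension $j$ can belong to $2^j$ cubes. Finally, the walk can be allowed to pass through some hyperplanes, and this leads to Theorem 2.

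## 4. Proof of Theorem 2

Say that a hyperplane *separates* two points if they lie strictly on opposite sides of it. The next proposition is in the spirit of the packing lemmas of Chazelle and Welzl [CW] and Haussler [H]. We prove it by an injection.

**Proposition 4.** *Suppose that $V$ satisfies* (G) *for a set $\mathcal H$ of $h$ hyperplanes, and let $k\ge n$ be an integer. Let $X\subseteq V$ be a finite set in which any two distinct points are separated by more than $2k$ hyperplanes of $\mathcal H$. Then*

$$
|X|\binom kn\le K\binom{h+k}{n}.
$$

*Proof.* Order $\mathcal H$. For each $I\subseteq\mathcal H$, let $S_I$ consist of one point from each path component of $V_I$. For each $z\in V_I$, fix a path $\gamma_{I,z}$ in $V_I$ from $z$ to a point of $S_I$.

Given $x\in X$ and an $n$-element set $T\subseteq\{1,\dots,k\}$, we define a walk that sticks to the $j$-th new hyperplane it meets exactly when $j\in T$. Its state consists of:

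- the set $J$ of hyperplanes met so far;
- the subset $I\subseteq J$ to which it has stuck;
- its position $z\in V_I$.

Start with $I=J=\varnothing$ and $z=x$, and repeat the following step.

> If $\gamma_{I,z}$ meets no hyperplane of $\mathcal H\setminus J$, follow it to its endpoint $y\in S_I$ and halt. Otherwise, follow it until the first moment (possibly the initial one) at which it lies on such a hyperplane, and update $z$. Let $H$ be the first hyperplane of $\mathcal H\setminus J$ through $z$. Add $H$ to $J$. If now $|J|\in T$, also add $H$ to $I$.

We need two properties of this walk.

(a) *It halts, with $|J|\le k$.* Once $|J|=k$, we have $|I|=n$. Meeting one more hyperplane $H$ would give a point of $V_{I\cup\{H\}}$, which is empty by (G).

(b) *Every hyperplane of $\mathcal H$ that it touches belongs to the final $J$.* The walk pauses whenever it touches a hyperplane of $\mathcal H\setminus J$, and it can neither move nor halt while it stands on one.

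From the final state, form the *code*

$$
(I,U,y),\qquad\text{where } U=\{j\in T: j>|J|\}.
$$

We have $|I|+|U|=n$, so the pair $(I,U)$ is an $n$-element subset of the disjoint union $\mathcal H\sqcup\{1,\dots,k\}$. Also $y\in S_I$ and $|S_I|\le K$. Hence there are at most $K\binom{h+k}{n}$ codes. It remains to show that the code determines $(x,T)$.

Suppose that walks from $x$ and $x'$ end at the same $y$. By (a) and (b), they combine into a path from $x$ to $x'$ that touches at most $2k$ hyperplanes of $\mathcal H$. This path touches every hyperplane separating $x$ from $x'$, so $x=x'$. Thus $y$ determines $x$.

Knowing $x$ and the final $I$, we can replay the walk without knowing $T$. Indeed, when a hyperplane enters $J$, the walk sticks to it exactly if it belongs to the final $I$. The replay reveals the steps at which the walk stuck, and these form $T\setminus U$. Together with $U$, this gives $T$. ∎

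*Proof of Theorem 2.* Centre the ball at the origin and put $s=\varepsilon/(4\pi R)$. Let $X\subseteq V$ be finite, with pairwise distances greater than $\varepsilon$. It suffices to show that $|X|\le K(1+1/s)^n$, because a largest such $X$ then exists and is an $\varepsilon$-net.

Consider the random hyperplane $\{z:\langle a,z\rangle+bR=0\}$, where $(a,b)$ is a standard Gaussian vector in $\mathbb R^{N+1}$. For distinct $x,x'\in X$, let $\theta$ be the angle between $u=(x,R)$ and $u'=(x',R)$. The projection of $(a,b)$ onto the span of $u$ and $u'$ has uniformly distributed direction. So the hyperplane separates $x$ from $x'$ with probability $\theta/\pi$. This is the classical identity used in [GW].

The triangle with vertices $0,u,u'$ has base $\|x-x'\|$ and height at least $R$. Computing twice its area gives

$$
\varepsilon R<\|u\|\,\|u'\|\sin\theta\le 2R^2\theta .
$$

The separation probability therefore exceeds $\varepsilon/(2\pi R)=2s$.

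Take an infinite independent sequence of these hyperplanes. Almost surely, every finite subfamily is in general position. By the strong law of large numbers, almost surely, for all large $h$, each pair in $X$ is separated by more than $2sh$ of the first $h$ hyperplanes. Fix a sequence with both properties.

For each large $h$, use Lemma 3 to move $V$, together with $X$, so that (G) holds for the first $h$ hyperplanes. Choose the motion close enough to the identity to preserve the finitely many strict separations. Proposition 4 with $k=\lfloor sh\rfloor$ gives

$$
|X|\le K\,\frac{\binom{h+k}{n}}{\binom kn}
=K\prod_{j=0}^{n-1}\left(1+\frac{h}{k-j}\right).
$$

As $h\to\infty$, the right side tends to $K(1+1/s)^n$. ∎

## 5. Sharpness and consequences

**Theorem 2 is optimal up to the constant in the base.** Let $0<\varepsilon<R$. Theorem 2 gives $\mathcal N(V,\varepsilon)\le K(14R/\varepsilon)^n$. For a lower bound, put $\rho=R/\sqrt2$, let $e_1,\dots,e_K$ be the standard basis of $\mathbb R^K$, and take

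$$
V=\bigcup_{i=1}^K\ \{w\in\mathbb R^n:\|w\|\le\rho\}\times\{\rho e_i\}\ \subseteq\ \mathbb R^{n+K}.
$$

This set lies in the ball of radius $R$. It is a union of $K$ convex sets of dimension $n$, so it is $(K,n)$ regular. Distinct pieces are at distance $R>\varepsilon$, so each piece must be covered by its own points. Comparing $n$-dimensional volumes gives

$$
\mathcal N(V,\varepsilon)\ge K\left(\frac{R}{\sqrt2\,\varepsilon}\right)^n .
$$

**The conjecture.** For fixed $K$, $n\ge1$ and $\varepsilon$, Theorem 2 bounds the covering numbers of $(K,n)$ regular subsets of the unit ball uniformly in $N$. The growth $\Omega(N^n)$ predicted by [ZK, Conjecture 2.8] therefore does not occur.

**Cubes.** Under the hypotheses of (1), Theorem 2 with $R=t\sqrt N$ gives $\mathcal N(V,\varepsilon)\le K(1+4\pi t\sqrt N/\varepsilon)^n$. Thus $nN^{3/2}$ in (1) can be replaced by an absolute constant times $\sqrt N$.

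**Polynomial images.** Let $p:\mathbb R^n\to\mathbb R^N$ have coordinates of degree at most $d$, where $d\ge1$. Let $V$ be the part of its image in the unit ball. By [ZK, Lemma 2.15(b)], which we use only for this application, $V$ is $((4d)^{n+1},n)$ regular. Hence, for every $N$,

$$
\log\mathcal N(V,\varepsilon)\le n\log(1+4\pi/\varepsilon)+(n+1)\log(4d).
$$

## References

[BPR] S. Basu, R. Pollack and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.

[CW] B. Chazelle and E. Welzl, Quasi-optimal range searching in spaces of finite VC-dimension, *Discrete Comput. Geom.* 4 (1989), 467–489.

[FS] M. A. Forbes and A. Shpilka, A PSPACE construction of a hitting set for the closure of small algebraic circuits, arXiv:1712.09967.

[FY] O. Friedland and Y. Yomdin, Vitushkin-type theorems, arXiv:1302.5373.

[GW] M. X. Goemans and D. P. Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming, *J. ACM* 42 (1995), 1115–1145.

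[H] D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension, *J. Combin. Theory Ser. A* 69 (1995), 217–232.

[Wa] H. E. Warren, Lower bounds for approximation by nonlinear manifolds, *Trans. Amer. Math. Soc.* 133 (1968), 167–178.

[Wo] R. Wongkew, Volumes of tubular neighbourhoods of real algebraic varieties, *Pacific J. Math.* 159 (1993), 177–184.

[YC] Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834, Springer, 2004.

[ZK] Y. Zhang and J. Kileel, Covering number of real algebraic varieties and beyond: improved bounds and applications, arXiv:2311.05116.
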